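\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\cc}[1]{\mathbf C^{#1}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\nmm}[1]{\Vert #1\Vert}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\sB}{\mathscr B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fV}{\mathfrak V}
\newcommand{\bT}{\mathbf T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
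\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Modulation spaces beyond moderate weights]{Modulation spaces beyond
moderate weights: the exact range of Gabor theory, duality and interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all weighted modulation spaces which have Gaussian Gabor frames
and Gabor expansions on every sufficiently dense set. The condition concerns
second differences of the logarithm of the weight. It is much weaker than
moderateness, and it permits Gaussian growth. Every Banach space with these two
properties lies between $M^1_{(\omega)}$ and $M^\infty_{(\omega)}$ for such a
weight, and every such Hilbert space equals $M^2_{(\omega)}$. We identify the
dual spaces by a Legendre transform, and the complex interpolation spaces by an
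extremal problem for analytic discs. The classical formulas for these spaces
hold only in the moderate case. Finally we obtain kernel theorems, an inverse
closed algebra of pseudo-differential operators, and isomorphism properties of
Toeplitz operators.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%

In this paper we determine how far the theory of modulation spaces, with
Gaussian window, extends beyond moderate weights. We find the necessary and
sufficient condition for the existence of Gabor frames and Gabor expansions.
Under this condition we then describe the dual spaces, the interpolation spaces
and the corresponding classes of operators.

Let $\phi(y)=\pi^{-d/4}e^{-|y|^2/2}$, and set
$\phi_X(y)=e^{i\scal{y-x/2}\xi}\phi(y-x)$ when $X=(x,\xi)\in\rr{2d}$. The
modulation space $M^p_{(\omega)}$ consists of all $f$ such that
$(f,\phi_X)\omega(X)$ belongs to $L^p(\rr{2d})$. In the classical theory the
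weight is \emph{moderate}, that is,
\begin{equation}\label{moderate}
\omega(X+Y)\le Ce^{C|Y|}\omega(X).
\end{equation}
The central result, due to Feichtinger and Gr\"ochenig \cite{FG,Gr1}, concerns
any sufficiently dense separated set $\Lambda$. It says that the norm of $f$
can be read off from the moduli of the numbers $(f,\phi_\lambda)$,
$\lambda\in\Lambda$, and that $f$ has an expansion
$\sum c_\lambda\phi_\lambda$ with controlled coefficients. The proofs rest on
translation invariance, and hence on \eqref{moderate}.

In \cite{To1}, Toft proposed to keep the Gaussian window and to abandon
\eqref{moderate}. His aim was a theory for weights like $e^{c|X|^\gamma}$,
$1<\gamma<2$, which are needed in order to approach the Gelfand-Shilov spaces
$\mathcal S_s$ with $1/2<s<1$ and their duals. He proved that the Bargmann
transform identifies the resulting spaces with weighted spaces of entire
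functions. (See also \cite{To3,TT}.) As far as we know, the Gabor theory of
modulation spaces has remained confined to moderate weights (cf.
\cite{BG,To2}).

\medskip

We show that the relevant condition is of second order. Call $\omega$
\emph{tame} if
\begin{equation}\label{tame}
C^{-1}e^{-C|Y|^2}\le\frac{\omega(X+Y)\,\omega(X-Y)}{\omega(X)^2}\le Ce^{c|Y|^2}
\quad\text{for some }C>0\text{ and }c<\frac12,
\end{equation}
and define the \emph{dual weight} by
\begin{equation}\label{dualweight}
\omega^*(Y)=\inf_X\ e^{|X-Y|^2/4}/\omega(X).
\end{equation}
All moderate weights are tame, and so are $e^{c|X|^\gamma}$ with $0<\gamma<2$,
$\eabs X^{\eabs X}$ and $\Gamma(\eabs X+1)$. In Sections
\ref{secgabor}--\ref{secinterp} we prove the following, where $1\le p<\infty$.
\begin{enumerate}
\item If $\omega$ is tame and $\Lambda$ is separated and sufficiently dense,
then
$$
\nm f{M^p_{(\omega)}}\asymp\nm{(f,\phi_\lambda)\omega(\lambda)}{\ell^p}
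\asymp\inf\Big\{\nm{c_\lambda/\omega^*(\lambda)}{\ell^p}\,;\,
f=\sum c_\lambda\phi_\lambda\Big\}.
$$
For the examples above, every separated $\Lambda$ which generates a frame for
$L^2$ will do (Theorem \ref{gaborthm}).

\item Conversely, assume that a Banach space $\cM$ has Gabor frames and Gabor
expansions on all sufficiently dense separated sets, with arbitrary solid
coefficient spaces. Then
$M^1_{(\omega)}\subseteq\cM\subseteq M^\infty_{(\omega)}$ for a tame weight
$\omega$. If $\cM$ is a Hilbert space, then $\cM=M^2_{(\omega)}$. If
$\cM=M^p_{(\omega_0)}$ for an arbitrary weight $\omega_0$, then
$\cM=M^p_{(\omega)}$ (Theorem \ref{mainthm}).

\item If $\omega$ is tame, then the dual of $M^p_{(\omega)}$ is
$M^{p'}_{(\omega^*)}$ (Theorem \ref{dualthm}).

\item If $\omega_0$ and $\omega_1$ are tame and
$1/p=(1-\theta)/p_0+\theta/p_1$, then
$(M^{p_0}_{(\omega_0)},M^{p_1}_{(\omega_1)})_{[\theta]}=M^p_{(\omega_\theta)}$.
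Here $\omega_\theta$ is a tame weight, given by an extremal problem for
analytic discs (Theorem \ref{interpthm}).
\end{enumerate}
The main results are (2) and (4). In (2) we assume no invariance, no growth
conditions, and no uniformity with respect to $\Lambda$.

The new weights are really needed. We show in Section \ref{seccons} that
$\omega^*\asymp1/\omega$ only when $\omega$ is moderate, and that
$\omega_\theta\asymp\omega_0^{1-\theta}\omega_1^\theta$ only when
$\omega_1/\omega_0$ is moderate. For example, if $\omega=e^{c|X|^\gamma}$ with
$c\ne0$ and $1<\gamma<2$, then
\begin{equation}\label{exdual}
\log\omega^*(X)=-c|X|^\gamma-(c^2\gamma^2+o(1))|X|^{2\gamma-2},
\qquad|X|\to\infty.
\end{equation}
This corrects two statements in the February 2011 version of \cite{To1}, namely
that the dual of $M^p_{(\omega)}$ is $M^{p'}_{(1/\omega)}$ for such weights,
and that the Bargmann projection is continuous on the corresponding Lebesgue
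spaces. The Hahn-Banach argument given there only yields weak$^*$ density in
the dual. The bijectivity of the Bargmann transform is not affected.

In the last section we apply the results to operators. We obtain kernel
theorems, an analogue of the Sj\"ostrand algebra which contains the identity
and is inverse closed, and a lifting theorem for Toeplitz operators.

\medskip

Several of our tools come from complex analysis. The reproducing formula in
Lemma \ref{replemma} is a case of the formulas of Berndtsson and Andersson
\cite{BA}, and of Sj\"ostrand's inversion formula \cite{Sj1}. It is well known
that Fourier-Laplace transformation turns a convex weight into its Legendre
transform. See \cite{Ta} for locally convex spaces and \cite{Be1,Li,LS} for
Hilbert spaces; frames of exponentials are studied in \cite{Be1,LS}. Section
\ref{secgabor} should be regarded as a mixed norm version of this circle of
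ideas. That expansions in exponentials force convexity is familiar from the
theory of representing systems \cite{Ko}. The point of (2) is to obtain
two-sided uniform convexity, up to a bounded error.

For the weights $e^{c|X|^2}$, (4) is due to Janson, Peetre and Rochberg
\cite{JPR}. The link between interpolation and the homogeneous complex
Monge-Amp\`ere equation goes back to Rochberg and Semmes \cite{Ro,Se1}. The use
of extremal discs and their duals comes from Lempert \cite{Le}, and their
symplectic property from Semmes and Donaldson \cite{Se2,Do}. On compact
manifolds, interpolation of $L^2$ norms is known to approximate the solutions
of this equation asymptotically \cite{Be2,PS}. In (4) we obtain equivalence of
norms, for all Lebesgue exponents, and we assume no regularity of the solution.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{secprel}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we fix notation and recall some standard facts. For
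$z,w\in\cc d$ we set $(z,w)=\sum z_j\overline w_j$ and $\scal zw=\re(z,w)$.
Gradients, Hessians and convexity refer to this real scalar product. We let
$dV$ be the Lebesgue measure on $\cc d$ and $B_r(z)$ the closed ball of radius
$r$ around $z$, and we set
$$
\Delta^2_hg(z)=g(z+h)+g(z-h)-2g(z),\qquad
g^*(w)=\sup_z\,(\scal zw-g(z)).
$$
(On weights, the star always means \eqref{dualweight}.) We write $A\lesssim B$
when $A\le CB$ for a constant $C$, and $A\asymp B$ when
$A\lesssim B\lesssim A$. A \emph{weight} is a positive Borel function with
locally bounded logarithm.

\subsection{The Bargmann transform and modulation spaces}

The Bargmann transform $\fV$ maps the Hermite function $h_\alpha$ to
$z^\alpha/\sqrt{\alpha!}$. It is unitary from $L^2(\rr d)$ onto the space $A^2$
of entire functions in $L^2(\pi^{-d}e^{-|z|^2}dV)$. As in \cite{To3}, we let
$\mathcal H'_\flat$ be the space of formal Hermite series whose Bargmann
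transforms are entire, with the topology of locally uniform convergence of
these transforms. It contains $\mathcal S'_{1/2}(\rr d)$.

We identify $X=(x,\xi)$ with $z=2^{-1/2}(x-i\xi)$, so that $|X|^2=2|z|^2$. If
$e_w(z)=e^{(z,w)}$, then
\begin{equation}\label{coherent}
\fV\phi_w=e^{-|w|^2/2}e_w,\qquad(f,\phi_z)=e^{-|z|^2/2}\,\fV f(z).
\end{equation}
The second formula defines $(f,\phi_z)$ for every $f\in\mathcal H'_\flat$. We
let $\cE$ be the linear span of the functions $e_w$.

A \emph{mixed norm space} $\sB$ on $\cc d$ is an iterated Lebesgue space with
respect to a direct sum decomposition of $\rr{2d}$, with exponents in
$[1,\infty]$. We let $\sB'$ be the space with the conjugate exponents. If all
exponents of $\sB$ are finite, then $\sB'$ is its dual. We often use Young's
inequality $\nm{g*h}\sB\le\nm g\sB\nm h{L^1}$.

The modulation space $M(\omega,\sB)$ consists of all $f\in\mathcal H'_\flat$
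such that $(f,\phi_z)\omega(z)\in\sB$, and $M^p_{(\omega)}=M(\omega,L^p)$. We
call
$$
\Phi(z)=|z|^2/2-\log\omega(z)
$$
the \emph{potential} of $\omega$. By \eqref{coherent}, $\fV$ maps
$M(\omega,\sB)$ isometrically onto the Banach space
$$
A_\Phi(\sB)=\{F\text{ entire}\,;\,Fe^{-\Phi}\in\sB\}.
$$
We set $A^p_\Phi=A_\Phi(L^p)$, and all proofs are carried out on this side. For
the weights in \cite{To1}, the bijectivity theorem there shows that we get the
same spaces when $\mathcal H'_\flat$ is replaced by $\mathcal S'_{1/2}$.

\subsection{Gabor spaces}

A set $\Lambda\subseteq\cc d$ is \emph{separated} if the distances between its
points are bounded away from zero, and \emph{$\delta$-dense} if it meets every
ball $B_\delta(z)$. We say that $\Lambda$ \emph{generates a frame} if
$\{\phi_\lambda\}_{\lambda\in\Lambda}$ is a frame for $L^2(\rr d)$. We use the
following two facts.
\begin{enumerate}
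\item[(F1)] There is a $\delta_0>0$ such that every separated $\delta_0$-dense
set generates a frame \cite{Gr1}.
\item[(F2)] If $\Lambda$ is separated, then the set of $t>0$ such that
$t\Lambda$ generates a frame is open \cite{AFK}.
\end{enumerate}

A \emph{sequence space} on $\Lambda$ is a Banach space $\cY$ of sequences which
contains the unit vectors $1_\lambda$ and is solid. The latter means that
$c\in\cY$ and $|c'|\le|c|$ imply $c'\in\cY$ and $\nmm{c'}\le\nmm c$.

\begin{defn}\label{defgabor}
A Banach space $\cM$, continuously embedded in $\mathcal H'_\flat$, is a
\emph{Gabor space} if there is a $\delta>0$ with the following property. For
every separated $\delta$-dense set $\Lambda$ there are sequence spaces $\cY$
and $\cZ$ on $\Lambda$ such that
\begin{enumerate}
\item[(A)] $\nm f\cM\asymp\nm{\{(f,\phi_\lambda)\}}\cY$ for $f\in\cM$;
\item[(S)] $c\mapsto\sum c_\lambda\phi_\lambda$ is continuous from $\cZ$ onto
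$\cM$, where the series $\sum c_\lambda\fV\phi_\lambda$ converges absolutely at
each point.
\end{enumerate}
The spaces $\cY$, $\cZ$ and all constants may depend on $\Lambda$ in any way.
\end{defn}

For a separated family $\Gamma=\{u_j\}$, let $\sB(\Gamma)$ be the sequence
space with norm $\nm{\sum|c_j|\chi_{B_1(u_j)}}\sB$. It equals $\ell^p$ when
$\sB=L^p$. By Young's inequality it is unchanged under bounded displacements of
the points, and for $g_\ep=e^{-\ep|\cdo|^2}$, $\ep>0$, we have
\begin{equation}\label{young}
\Big\Vert\sum|c_j|g_\ep(\cdo-u_j)\Big\Vert_\sB\lesssim\nm c{\sB(\Gamma)},
\qquad
\nm{\{(|g|*g_\ep)(u_j)\}}{\sB(\Gamma)}\lesssim\nm g\sB.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Weight functions}\label{secweights}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we show that tame weights correspond to uniformly convex
potentials, and we compare $\omega^*$ with $1/\omega$.

For $0<a\le b$, let $\cC(a,b)$ be the set of smooth real $\Phi$ on $\cc d$ such
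that $aI\le\Phi''\le bI$. We call $\omega$ \emph{flat} if for every $\ep>0$ we
have $|\Delta_h^2\log\omega|\le C_\ep+\ep|h|^2$. The flat weights are tame, and
they form a group under multiplication.

\begin{lemma}\label{smoothing}
A weight is tame if and only if its potential differs by a bounded function
from an element of some $\cC(a,b)$. If the weight is flat, then $a$ and $b$ can
be chosen arbitrarily close to $1$.
\end{lemma}

\begin{proof}
In terms of the potential $g$, \eqref{tame} means that
\begin{equation}\label{seconddiff}
a_0|h|^2-C\le\Delta_h^2g\le b_0|h|^2+C
\end{equation}
for some $0<a_0\le b_0$ and $C$. For flat weights, $a_0$ and $b_0$ may be taken
close to $1$. The sufficiency is now clear.

Assume \eqref{seconddiff}. Let $0\le\rho\in C_0^\infty$ be even with integral
one, let $\rho_R=R^{-2d}\rho(\cdo/R)$ with $R\ge1$, and set $\Phi=g*\rho_R$.
For real derivatives of order $|\alpha|=4$ we have
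$$
\Phi-g=\frac12\int\Delta_h^2g\ \rho_R(h)\,dV(h),\qquad
\partial^\alpha\Phi=\frac12\int\Delta_h^2g\ \partial^\alpha\rho_R(h)\,dV(h).
$$
Hence $\Phi-g$ is bounded, and $|\partial^\alpha\Phi|\lesssim R^{-2}$. Since
$\Phi$ also satisfies \eqref{seconddiff}, Taylor's formula with $|h|=R^{1/2}$
gives $(a_0-C'/R)I\le\Phi''\le(b_0+C'/R)I$. The result follows by taking $R$
large.
\end{proof}

\begin{example}
Moderate weights are flat, by \eqref{moderate}. If $W\in C^2$ and $W''$ tends
to zero at infinity, then $|\Delta_h^2W|\le\ep|h|^2+C_\ep|h|$ for every
$\ep>0$. This estimate survives composition with a linear map. Hence the
weights
$$
e^{c|X|^\gamma},\qquad e^{c(|x|^\gamma+|\xi|^\gamma)},\qquad
\eabs X^{c\eabs X},\qquad\Gamma(\eabs X+1)^c
$$
are flat when $c\in\mathbf R$ and $0<\gamma<2$. Here $\eabs X=(1+|X|^2)^{1/2}$.
The weight $e^{c|X|^2}$ is tame exactly when $c<1/4$.
\end{example}

From now on, a given tame weight is tacitly replaced by an equivalent one with
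potential $\Phi\in\cC(a,b)$, and we set $\kappa=\nabla\Phi$. Then $\kappa$ is
an orientation preserving bi-Lipschitz diffeomorphism of $\cc d$,
$\Phi^*\in\cC(1/b,1/a)$, $\nabla\Phi^*=\kappa^{-1}$, and
\begin{gather}
\Phi(u)+\Phi^*(\kappa(u))=\scal u{\kappa(u)},\label{fenchel}\\
\frac a2|h|^2\le\Phi(u+h)-\Phi(u)-\scal{\kappa(u)}h\le\frac b2|h|^2.
\label{bregman}
\end{gather}
By \eqref{dualweight}, the potential of $\omega^*$ is $\Phi^*$. Thus $\omega^*$
is tame and $\omega^{**}=\omega$. Furthermore,
$$
-\log(\omega\omega^*)(z)=\Phi(z)+\Phi^*(z)-|z|^2
=\sup_h\,(\scal hz+\Phi(z)-\Phi(z+h)).
$$
Hence \eqref{bregman} gives
\begin{equation}\label{defect}
\frac{|z-\kappa(z)|^2}{2b}\le-\log(\omega\omega^*)(z)
\le\frac{|z-\kappa(z)|^2}{2a}.
\end{equation}
Here $z-\kappa(z)$ is the gradient of $\log\omega$ with respect to $z$.
Different choices of $\Phi$ change $\kappa$ by a bounded map, since a bounded
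function with bounded Hessian has bounded gradient. For $e^{c|X|^\gamma}$ we
may therefore let $a$ and $b$ tend to $1$ in \eqref{defect}, which gives
\eqref{exdual}.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Gabor expansions and duality}\label{secgabor}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we establish the basic properties of $M(\omega,\sB)$ when
$\omega$ is tame, with potential $\Phi\in\cC(a,b)$. We set
$\sB_\kappa=\{g\,;\,g\circ\kappa\in\sB\}$, and define $M(\omega^*,\sB_\kappa)$
in the obvious way. Note that $(L^p)_\kappa=L^p$.

\begin{thm}\label{gaborthm}
Let $\sB$ be a mixed norm space. Let $\Lambda$ be a separated set such that
$\beta^{1/2}\Lambda$ generates a frame for some $\beta>\max(b,1/a)$. Then the
following is true:
\begin{enumerate}
\item $\nm f{M(\omega,\sB)}\asymp
\nm{\{(f,\phi_\lambda)\omega(\lambda)\}}{\sB(\Lambda)}$ for
$f\in M(\omega,\sB)$;
\item the map $c\mapsto\sum c_\lambda\omega^*(\lambda)\phi_\lambda$ is
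continuous from $\sB(\kappa^{-1}\Lambda)$ onto $M(\omega,\sB)$, and it has a
continuous linear right inverse.
\end{enumerate}
In particular, $M(\omega,\sB)$ is a Gabor space. If $\omega$ is flat, then
{\rm(1)} and {\rm(2)} hold for every separated set which generates a frame.
\end{thm}

\begin{thm}\label{dualthm}
Let $\sB$ be a mixed norm space with finite exponents. Then the dual of
$M(\omega,\sB)$ is $M(\omega^*,(\sB')_\kappa)$, under an extension of the $L^2$
form on the span of the functions $\phi_X$. In particular, the dual of
$M^p_{(\omega)}$ is $M^{p'}_{(\omega^*)}$ when $1\le p<\infty$.
\end{thm}

The proofs require some preparation. The mean value inequality for
$u\mapsto F(u)e^{-(u-z,\kappa(z))}$ gives
\begin{equation}\label{local}
|F(z)|e^{-\Phi(z)}\lesssim\int_{B_1(z)}|F|e^{-\Phi}\,dV
\end{equation}
for entire $F$. This only uses that $\Phi''$ is bounded. It follows that
$A_\Phi(\sB)\subseteq A^\infty_\Phi$ and
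$A_{\Phi^*}(\sB_\kappa)\subseteq A^\infty_{\Phi^*}$.

Let $k_u(z)=e^{(z-u,\kappa(u))+\Phi(u)}$. By \eqref{fenchel}, this is a
unimodular multiple of $e^{-\Phi^*(\kappa(u))}e_{\kappa(u)}$, and by
\eqref{bregman},
\begin{equation}\label{kest}
e^{-b|z-u|^2/2}\le|k_u(z)|e^{-\Phi(z)}\le e^{-a|z-u|^2/2}.
\end{equation}
If $\delta_z$ denotes evaluation at $z$, then we conclude that
\begin{equation}\label{norms}
\nm{e_w}{A_\Phi(\sB)}\asymp e^{\Phi^*(w)},\qquad
\nm{\delta_z}{A_\Phi(\sB)'}\asymp e^{\Phi(z)}.
\end{equation}

For a real symmetric map $Q$ on $\cc d$, let $Q^c=(Q-iQi)/2$ be its complex
linear part. This is a Hermitian map, and $aI\le Q\le bI$ implies
$aI\le Q^c\le bI$. We set $J(u)=\det_{\mathbf C}\Phi''(u)^c\in[a^d,b^d]$, and
\begin{equation}\label{pairing}
[F,G]=\pi^{-d}\int F(u)\overline{G(\kappa(u))}e^{-(u,\kappa(u))}J(u)\,dV(u).
\end{equation}
By \eqref{fenchel} and H\"older's inequality, this form is continuous on
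$A_\Phi(\sB)\times A_{\Phi^*}((\sB')_\kappa)$.

\begin{lemma}\label{replemma}
If $F\in A^\infty_\Phi$ and $G\in A^\infty_{\Phi^*}$, then $[F,e_z]=F(z)$ and
$[e_w,G]=\overline{G(w)}$.
\end{lemma}

\begin{proof}
Fix $z$. The form
$$
F(u)\exp\Big(\sum(z_j-u_j)\zeta_j\Big)\,
du_1\wedge\dots\wedge du_d\wedge d\zeta_1\wedge\dots\wedge d\zeta_d
$$
is closed on $\cc{2d}$. Up to a constant factor, its integral over the graph
$\overline\zeta=\kappa(u)+t(u-z)$, $t\ge0$, equals
$$
I(t)=\pi^{-d}\int F(u)e^{(z-u,\kappa(u))}e^{-t|u-z|^2}
\det{}_{\mathbf C}(\Phi''(u)^c+tI)\,dV(u).
$$
By \eqref{kest} we have
$|F(u)e^{(z-u,\kappa(u))}|\lesssim e^{\Phi(z)-a|u-z|^2/2}$. Hence Stokes'
formula shows that $I(t)$ is constant. Since $I(0)=[F,e_z]$, and $I(t)\to F(z)$
as $t\to\infty$, the first identity follows.

Let $J_*$ be defined as $J$, with $\Phi^*$ in place of $\Phi$. On the graph
$v=\kappa(u)$ we have
$$
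J(u)\,du\wedge d\overline u=du\wedge d\overline v=J_*(v)\,dv\wedge d\overline v,
$$
where $du=du_1\wedge\dots\wedge du_d$. Thus $J(u)\,dV(u)=J_*(v)\,dV(v)$. After
this change of variables, the second identity is the conjugate of the first
one for $\Phi^*$.
\end{proof}

\begin{lemma}\label{disclemma}
Let $\Psi\in\cC(a',b')$ and $\beta>b'$, and assume that $\beta^{1/2}\Lambda$
generates a frame. Then there are continuous functions $r(\cdo,\lambda)$ such
that $G(w)=\sum_\lambda r(w,\lambda)G(\lambda)$ for all $G\in A^\infty_\Psi$,
and
$$
|r(w,\lambda)|\lesssim e^{\Psi(w)-\Psi(\lambda)-(\beta-b')|w-\lambda|^2/2}.
$$
\end{lemma}

\begin{proof}
After a dilation, the dual frame gives entire functions $H_\lambda$ such that
$|H_\lambda(w)|\lesssim e^{\beta|w|^2/2}$ and
$$
H(w)=\sum_\lambda H(\lambda)e^{-\beta|\lambda|^2/2}H_\lambda(w),
\qquad H\in A^2_{\beta|\cdo|^2/2}.
$$
Let $q_w(v)=e^{(v-w,\beta w-\nabla\Psi(w))}$. Then $q_w(w)=1$, and
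\eqref{bregman} gives
$$
|q_w(v)|e^{\beta(|w|^2-|v|^2)/2}\le e^{\Psi(w)-\Psi(v)-(\beta-b')|v-w|^2/2}.
$$
We may therefore take $H=Gq_w$. The result follows with
$r(w,\lambda)=q_w(\lambda)e^{-\beta|\lambda|^2/2}H_\lambda(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gaborthm}]
By \eqref{local} and \eqref{young}, the sequence norm in (1) is bounded by a
constant times the norm of $f$. The opposite estimate follows from Lemma
\ref{disclemma} with $\Psi=\Phi$, and \eqref{young}.

The Bargmann transform of $\omega^*(\lambda)\phi_\lambda$ is
$e^{-\Phi^*(\lambda)}e_\lambda$. Hence the map in (2) is continuous, by
\eqref{kest} and \eqref{young}. Let $r$ be given by Lemma \ref{disclemma} with
$\Psi=\Phi^*$. For $F\in A_\Phi(\sB)$ we set
$$
c_\lambda=\pi^{-d}e^{\Phi^*(\lambda)}\int F(u)\overline{r(\kappa(u),\lambda)}
e^{-(u,\kappa(u))}J(u)\,dV(u).
$$
Since $\kappa$ is bi-Lipschitz, we have
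$|c_\lambda|\lesssim((|F|e^{-\Phi})*g_\ep)(\kappa^{-1}\lambda)$ for some
$\ep>0$. Thus $F\mapsto c$ is continuous into $\sB(\kappa^{-1}\Lambda)$. Now
insert $e_z(\kappa(u))=\sum r(\kappa(u),\lambda)e_z(\lambda)$ into
$F(z)=[F,e_z]$. The Gaussian estimates justify the change of order, and we get
$F=\sum c_\lambda e^{-\Phi^*(\lambda)}e_\lambda$. This proves (2).

The last two assertions follow from (F1), and from (F2) and Lemma
\ref{smoothing}, respectively.
\end{proof}

For the remaining proof, and for later use, we introduce the operators
\begin{align*}
UF&=Fe^{-\Phi},&
U_*G(u)&=\pi^{-d}G(\kappa(u))e^{\Phi(u)-(\kappa(u),u)}J(u),\\
Sg&=\pi^{-d}\int g(u)k_uJ(u)\,dV(u),&
Lg(w)&=\int e^{(w,z)-\Phi(z)}g(z)\,dV(z).
\end{align*}
Here $U$ and $U_*$ are isomorphic embeddings of $A_\Phi(\sB)$ and
$A_{\Phi^*}(\sB_\kappa)$ into $\sB$. By \eqref{kest} and Young's inequality,
$S$ and $L$ are continuous in the opposite directions. Lemma \ref{replemma}
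says that
\begin{equation}\label{retract}
SU=I,\qquad LU_*=I.
\end{equation}

\begin{proof}[Proof of Theorem \ref{dualthm}]
By Theorem \ref{gaborthm} (2), $\cE$ is dense in $A_\Phi(\sB)$. By Lemma
\ref{replemma}, the form \eqref{pairing} agrees with the $A^2$ form on $\cE$,
and $G\mapsto[\cdo,G]$ is injective.

Let $\ell$ be a continuous functional on $A_\Phi(\sB)$. By the Hahn-Banach
theorem, $\ell(F)=(UF,g)_{L^2}$ for some $g\in\sB'$ with
$\nmm g\lesssim\nmm\ell$. Then
\begin{equation}\label{laplace}
G(w)=\overline{\ell(e_w)}
\end{equation}
equals $Lg$, and hence belongs to $A_{\Phi^*}((\sB')_\kappa)$. Since
$\ell=[\cdo,G]$ on $\cE$, the result follows.
\end{proof}

\begin{rem}\label{remczero}
If $\ell$ is a continuous functional on the closure of $\cE$ in
$A^\infty_\Phi$, then the same argument applies with a finite measure in place
of $g\,dV$. Hence \eqref{laplace} belongs to $A^1_{\Phi^*}$, with norm
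$\lesssim\nmm\ell$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Characterization of Gabor spaces}\label{secchar}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove the converse of Theorem \ref{gaborthm}.

\begin{thm}\label{mainthm}
Let $\cM$ be a Gabor space. Then there is a tame weight $\omega$, unique up to
equivalence, such that
\begin{equation}\label{sandwich}
M^1_{(\omega)}\subseteq\cM\subseteq M^\infty_{(\omega)}.
\end{equation}
Furthermore, the following is true:
\begin{enumerate}
\item if $\cM$ is a Hilbert space, then $\cM=M^2_{(\omega)}$;
\item if $\cM=M^p_{(\omega_0)}$ for some weight $\omega_0$ and
$1\le p<\infty$, then $\cM=M^p_{(\omega)}$.
\end{enumerate}
\end{thm}

The weight will be given by the norms of the point evaluations. The key
observation is that a dense set stays dense when a thin slab is removed. In
the next lemma we turn this into uniform convexity.

\begin{lemma}\label{slablemma}
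Let $N,E:\cc d\to(0,\infty)$ satisfy
\begin{equation}\label{NE}
e^{\scal zw}\le N(z)E(w),\qquad z,w\in\cc d.
\end{equation}
Assume that every separated $\delta$-dense set $\Lambda$ carries a sequence
space $\cY$ such that
\begin{equation}\label{hyp}
E(w)\asymp\nm{\{e^{\scal\lambda w}\}_\lambda}\cY,\qquad
\nm{1_\lambda}\cY\lesssim1/N(\lambda),
\end{equation}
with constants depending on $\Lambda$. Then $E\asymp e^\psi$, where $\psi$ is
convex and $\psi(w)/|w|\to\infty$ as $|w|\to\infty$. Moreover, for every
sufficiently large $R$,
\begin{equation}\label{unifconv}
\Delta_h^2\psi\ge1\quad\text{when}\quad|h|=R.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{NE} with $z$, or $w$, running through large positive and negative
multiples of a real basis. This shows that $E$ and $N$ grow faster than every
exponential.

Let $\Lambda_0$ be a $\delta/4$-dense lattice with sequence space $\cY_0$, and
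set $\psi(w)=\log\nm{\{e^{\scal\lambda w}\}}{\cY_0}$. Solidity and the
inequality $s^{1-\theta}t^\theta\le(1-\theta)s+\theta t$, applied to the
normalized sequences, show that $\psi$ is convex. It remains to prove
\eqref{unifconv}.

For a unit vector $v$ and $t\in\mathbf R$, let
$S_{v,t}=\{z\,;\,|\scal zv-t|<\delta/4\}$. Every ball of radius $\delta$
contains a ball of radius $\delta/4$ which does not meet this slab. Hence
$\Lambda_0\setminus S_{v,t}$ is $\delta$-dense. If $\lambda\notin S_{v,t}$ and
$R>0$, then
\begin{equation}\label{offslab}
e^{\scal\lambda w}\le e^{-\delta R/4}
\big(e^{-Rt}e^{\scal\lambda{w+Rv}}+e^{Rt}e^{\scal\lambda{w-Rv}}\big).
\end{equation}

Let $\cK$ be the family of $\delta$-dense subsets of $\Lambda_0$. It is a
closed subset of the compact metrizable space $\{0,1\}^{\Lambda_0}$. Let
$\cK_n$ consist of those $\Lambda\in\cK$ for which
\begin{multline}\label{baire}
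\frac{E(w)}n\le e^{-\delta R/4}\big(e^{-Rt}E(w+Rv)+e^{Rt}E(w-Rv)\big)\\
+\sum_{\lambda\in\Lambda\cap S_{v,t}}\frac{e^{\scal\lambda w}}{N(\lambda)}
\end{multline}
holds for all $w$, $v$, $t$ and $R>0$. The sum converges even when taken over
all of $\Lambda_0$, so it depends continuously on $\Lambda$. Thus $\cK_n$ is
closed. By \eqref{hyp}, \eqref{offslab} and solidity, every $\Lambda\in\cK$
belongs to some $\cK_n$. By Baire's theorem there are $n$, $r$ and
$\Lambda_1\in\cK$ such that $\cK_n$ contains every $\Lambda\in\cK$ which agrees
with $\Lambda_1$ on $B_r(0)$.

Given $v$ and $t$, let
$$
\Lambda=\big(\Lambda_1\cap B_{r+2\delta}(0)\big)\cup
\big(\Lambda_0\setminus(B_r(0)\cup S_{v,t})\big).
$$
A ball of radius $\delta$ either lies in $B_{r+2\delta}(0)$ or does not meet
$B_r(0)$. Hence $\Lambda$ is $\delta$-dense, and so $\Lambda\in\cK_n$. For this
set, the sum in \eqref{baire} only involves points in $B_{r+2\delta}(0)$.
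Since $E$ grows faster than exponentials, the sum is at most $E(w)/(2n)$ when
$|w|\ge r_0$, where $r_0$ is independent of $v$ and $t$. Minimizing over $t$,
we get
$$
E(w)\le4ne^{-\delta R/4}\big(E(w+Rv)E(w-Rv)\big)^{1/2},\qquad|w|\ge r_0.
$$
This gives \eqref{unifconv} at such points $w$, when $R$ is large. For
$|w|\le r_0$, \eqref{unifconv} holds for large $R$ because $\psi$ is continuous
and tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We identify $\cM$ with its Bargmann image, and absorb the factors
$e^{-|\lambda|^2/2}$ into the sequence spaces. Every point belongs to some
separated $\delta$-dense set, so (S) shows that $\cE\subseteq\cM$. Let
$$
N(z)=\nm{\delta_z}{\cM'},\qquad E(w)=\nm{e_w}\cM.
$$
Then \eqref{NE} holds. Condition (A) gives \eqref{hyp}, since
$|F(\lambda)|\,\nm{1_\lambda}\cY\lesssim\nm F\cM$ for all $F\in\cM$.

Let $\cZ'$ be the sequence space with norm
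$\nmm y=\sup\{\sum|c_\lambda y_\lambda|\,;\,\nm c\cZ\le1\}$. By (S), the open
mapping theorem and solidity,
$$
N(z)\asymp\nm{\{e^{\scal\lambda z}\}}{\cZ'},\qquad
\nm{1_\lambda}{\cZ'}=1/\nm{1_\lambda}\cZ\lesssim1/E(\lambda).
$$
Hence Lemma \ref{slablemma} also applies with $N$ and $E$ interchanged. Thus
$N\asymp e^\fy$ and $E\asymp e^\psi$, where $\fy$ and $\psi$ are convex and
superlinear, and both satisfy \eqref{unifconv} for some $R$.

\smallskip

\emph{The functions $\fy$ and $\psi$ are conjugate up to a bounded error.}
Given $w$, the convex function $g(z)=\fy(z)+\fy^*(w)-\scal zw\ge0$ vanishes at
some $z_0$. For $|h|=R$, \eqref{unifconv} gives
$g(z_0+2h)\ge2g(z_0+h)+1\ge1$. By convexity,
\begin{equation}\label{cone}
\scal zw-\fy(z)\le\fy^*(w)+1-|z-z_0|/(2R),\qquad z\in\cc d.
\end{equation}
Let $\Lambda_0$ be a $\delta$-dense lattice. From \eqref{NE}, \eqref{hyp} and
\eqref{cone} we get
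$$
e^{\fy^*(w)}\lesssim E(w)\lesssim
\sum_{\lambda\in\Lambda_0}e^{\scal\lambda w-\fy(\lambda)}\lesssim e^{\fy^*(w)}.
$$
Hence $\psi-\fy^*$ is bounded, and so is $\psi^*-\fy$.

\smallskip

\emph{The potential $\fy$ is that of a tame weight.}
The analogue of \eqref{cone} for $\psi$ shows that for each $z$ there is a
$w_0$ such that
$$
\psi^*(z+h)\le\psi^*(z)+\scal{w_0}h+1,\qquad|h|\le1/(2R).
$$
Therefore $\Delta_h^2\fy\le C$ when $|h|\le1/(2R)$. Now
$$
\Delta^2_{mh}\fy(z)=\sum_{|j|<m}(m-|j|)\,\Delta_h^2\fy(z+jh),
$$
where the coefficients have sum $m^2$. Also, $\Delta^2_{th}\fy(z)$ increases
with $t\ge0$, by convexity. Together with \eqref{unifconv}, this proves
\eqref{seconddiff} for $\fy$. By Lemma \ref{smoothing} there is a
$\Phi\in\cC(a,b)$ such that
\begin{equation}\label{NEfinal}
N\asymp e^\Phi,\qquad E\asymp e^{\Phi^*}.
\end{equation}

Let $\omega$ have potential $\Phi$. The first relation gives
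$\cM\subseteq A^\infty_\Phi$. The second one and Theorem \ref{gaborthm} (2)
give $A^1_\Phi\subseteq\cM$. Conversely, inclusions as in \eqref{sandwich} are
continuous by the closed graph theorem. They imply $N\asymp e^\Phi$ by
\eqref{norms}, which proves the uniqueness.

\smallskip

It remains to prove (1) and (2). Fix a separated $\delta$-dense set $\Lambda$,
and let $u_\lambda=\kappa^{-1}(\lambda)$. By \eqref{NEfinal} we have
$\nm{k_u}\cM\asymp1$. By (S), every $F\in\cM$ has an expansion
$F=\sum c_\lambda k_{u_\lambda}$ such that
\begin{equation}\label{signs}
\Big\Vert\sum_{\lambda\in\Omega}\pm c_\lambda k_{u_\lambda}\Big\Vert_\cM
\lesssim\nm F\cM
\end{equation}
for all finite $\Omega\subseteq\Lambda$ and all signs.

(1) Averaging the square of \eqref{signs} over the signs gives
$c\in\ell^2$. Hence $F\in A^2_\Phi$, by \eqref{kest} and \eqref{young}.

For the opposite inclusion, normalize $\cY$ so that
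$\nm F\cM\asymp\nm{s(F)}\cY$, where
$s(F)=\{F(\lambda)e^{-\Phi(\lambda)}\}$. Then $\nm{1_\lambda}\cY\lesssim1$. Let
$F\in A^1_\Phi$, so that $s(F)\in\ell^1$. Choose a functional $y$ on $\cY$ of
norm one with $y(s(F))=\nm{s(F)}\cY$, and let $y_\lambda=y(1_\lambda)$. By
solidity, all finite sums $\sum\pm y_\lambda e^{-\Phi(\lambda)}\delta_\lambda$
have norm $\lesssim1$ in the Hilbert space $\cM'$. Averaging and
\eqref{NEfinal} give $\sum|y_\lambda|^2\lesssim1$. Hence
$$
\nm F\cM\asymp\sum y_\lambda s(F)_\lambda\lesssim\nm{s(F)}{\ell^2}
\lesssim\nm F{A^2_\Phi}.
$$
Since $A^1_\Phi$ is dense in $A^2_\Phi$, we get $A^2_\Phi\subseteq\cM$.

(2) We have $\nm F\cM^p=\int|F|^pe^{-p\Phi}\,d\nu$, where
$d\nu=(\omega_0/\omega)^p\,dV$. Since $\nm{k_u}\cM\asymp1$, the lower bound in
\eqref{kest} gives $\nu(B_1(u))\lesssim1$. By \eqref{local}, this implies
$A^p_\Phi\subseteq\cM$. The upper bound in \eqref{kest} then gives
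$\nu(B_r(u))\gtrsim1$ for some $r$ and all $u$.

The average of $|\sum\pm x_j|^p$ over all signs is at least $\max|x_j|^p$, and
the balls $B_r(u_\lambda)$ have bounded overlap. Hence \eqref{kest} and
\eqref{signs} give
$$
\sum_{\lambda\in\Omega}|c_\lambda|^p\lesssim
\int\max_{\lambda\in\Omega}|c_\lambda k_{u_\lambda}|^pe^{-p\Phi}\,d\nu
\lesssim\nm F\cM^p.
$$
Thus $c\in\ell^p$ and $F\in A^p_\Phi$. The proof is complete.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Interpolation properties}\label{secinterp}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we identify the complex interpolation spaces. The retraction
\eqref{retract} depends on the weight, so the usual reduction to Lebesgue
spaces is not available.

Let $dm$ be the normalized measure on the unit circle $\bT$, and let $H^2$ be
the Hardy space of $\cc d$-valued functions on the unit disc. Fix
$0<\theta<1$. Let $I_1\subseteq\bT$ be the arc of measure $\theta$ with
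midpoint $1$, and let $I_0$ be its complement. For $\Phi_0,\Phi_1\in\cC(a,b)$
we define
\begin{equation}\label{geodesic}
\Phi_\theta(u)=\inf\Big\{\int_{I_0}\Phi_0(\gamma)\,dm
+\int_{I_1}\Phi_1(\gamma)\,dm\ ;\ \gamma\in H^2,\ \gamma(0)=u\Big\}.
\end{equation}

\begin{thm}\label{interpthm}
Let $\omega_0$ and $\omega_1$ be tame weights with potentials
$\Phi_0,\Phi_1\in\cC(a,b)$, and let $\omega_\theta$ be the weight with
potential \eqref{geodesic}. Let $p_0,p_1\in[1,\infty]$, not both infinite, and
let $1/p=(1-\theta)/p_0+\theta/p_1$. Then $\omega_\theta$ is tame, and
$$
(M^{p_0}_{(\omega_0)},M^{p_1}_{(\omega_1)})_{[\theta]}=M^p_{(\omega_\theta)},
$$
with equivalent norms.
\end{thm}

For example, if $\Phi_j=\alpha_j|z|^2/2$, then Szeg\H o's theorem gives
$\Phi_\theta=\alpha_0^{1-\theta}\alpha_1^\theta|z|^2/2$, in agreement with
\cite{JPR}.

\subsection{Extremal discs}

We first study a slightly more general problem. For measurable
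$\chi:\bT\to[0,1]$, let
$$
\Phi^\tau=(1-\chi(\tau))\Phi_0+\chi(\tau)\Phi_1\in\cC(a,b),\qquad
\cI(\gamma)=\int_\bT\Phi^\tau(\gamma(\tau))\,dm(\tau).
$$
We regard $L^2(\bT;\cc d)$ as a real Hilbert space with norm $\nmm\cdo$. Let
$P_+$ be the orthogonal projection onto
$H_0^2=\{\gamma\in H^2\,;\,\gamma(0)=0\}$.

The functional $\cI$ is continuous and uniformly convex. Hence it has a unique
minimizer $\gamma_u$ on $u+H_0^2$, which is characterized by
\begin{equation}\label{euler}
P_+w_u=0,\qquad\text{where}\quad w_u(\tau)=\nabla\Phi^\tau(\gamma_u(\tau)).
\end{equation}
Thus $\overline w_u\in H^2$, and we extend $w_u$ antiholomorphically to the
disc. Let $\Phi_\chi(u)=\cI(\gamma_u)$. This is $\Phi_\theta(u)$ when
$\chi=\chi_{I_1}$.

\begin{lemma}\label{convlemma}
For every $\chi$ we have
\begin{equation}\label{bregman2}
\frac a2|h|^2\le\Phi_\chi(u+h)-\Phi_\chi(u)-\scal{w_u(0)}h\le\frac b2|h|^2,
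\end{equation}
and $u\mapsto\gamma_u$ is Lipschitz continuous into $H^2$. Furthermore, the
following is true:
\begin{enumerate}
\item if $\Phi_0,\Phi_1$ are replaced by $\Phi_0^*,\Phi_1^*$ in
\eqref{geodesic}, then $\Phi_\theta$ is replaced by $(\Phi_\theta)^*$;
\item with $D=\theta(1-\theta)|\nabla\Phi_1-\nabla\Phi_0|^2$ we have
$$
\frac D{4b}\le(1-\theta)\Phi_0+\theta\Phi_1-\Phi_\theta\le\frac D{4a}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $\eta\in H^2$ and $\eta(0)=h$, then \eqref{bregman} and \eqref{euler} give
$$
\frac a2\nmm\eta^2\le\cI(\gamma_u+\eta)-\cI(\gamma_u)-\scal{w_u(0)}h
\le\frac b2\nmm\eta^2.
$$
Take $\eta=\gamma_{u+h}-\gamma_u$ on the left and $\eta\equiv h$ on the right.
Since $\nmm\eta\ge|\eta(0)|$, we get \eqref{bregman2}, and also
$a\nmm{\gamma_{u+h}-\gamma_u}^2\le b|h|^2$.

(1) Let $\chi=\chi_{I_1}$. The arcs are invariant under conjugation, so the
infimum for $\Phi_0^*,\Phi_1^*$ may be taken over all $w$ with
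$\overline w\in H^2$. For such $w$ and any $u$ we have
$$
\Phi_\theta(u)+\int(\Phi^\tau)^*(w)\,dm\ge\int\scal{\gamma_u}w\,dm
=\scal u{w(0)},
$$
with equality when $w=w_u$. By \eqref{bregman2},
$u\mapsto w_u(0)=\nabla\Phi_\theta(u)$ is surjective. This gives (1).

(2) The gradient of $\eta\mapsto\cI(u+\eta)$ on $H^2_0$ at $\eta=0$ is
$g=P_+(\chi_{I_1}(\nabla\Phi_1-\nabla\Phi_0)(u))$, and Parseval's formula gives
$\nmm g^2=D(u)/2$. By \eqref{bregman}, $\cI(u)-\cI(\gamma_u)$ lies between
$\nmm g^2/(2b)$ and $\nmm g^2/(2a)$.
\end{proof}

The next lemma is the reason why no loss occurs in Theorem \ref{interpthm}. By
Lemma \ref{convlemma}, we may choose $\gamma_u(\tau)$ jointly measurable on
$\cc d\times\bT$.

\begin{lemma}\label{volumelemma}
For almost every $\tau\in\bT$ and every continuous $g\ge0$,
\begin{equation}\label{volume}
\int g(\gamma_u(\tau))\,dV(u)\le(b/a)^d\int g\,dV.
\end{equation}
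\end{lemma}

\begin{proof}
Let $\widetilde\gamma_u$ and $\widetilde w_u$ correspond to another function
$\widetilde\chi$. By \eqref{euler}, $w_u-\widetilde w_u$ is orthogonal to
$\gamma_u-\widetilde\gamma_u$. Uniform convexity therefore gives
\begin{equation}\label{stability}
a\nmm{\gamma_u-\widetilde\gamma_u}\le
\nmm{(\chi-\widetilde\chi)\nabla(\Phi_1-\Phi_0)(\gamma_u)}
\le C\nmm{(\chi-\widetilde\chi)(1+|\gamma_u|)}.
\end{equation}
Choose smooth $\chi_n:\bT\to[0,1]$ which converge to $\chi$ almost everywhere.
By \eqref{stability}, the corresponding minimizers converge in
$L^2_{loc}(\cc d\times\bT)$, and a subsequence converges almost everywhere. By
Fatou's lemma we may therefore assume that $\chi$ is smooth. In this case we
prove that $u\mapsto\gamma_u(\tau)$ is an injective $C^1$ map with Jacobian at
least $(a/b)^d$, for every $\tau\in\bT$. This implies \eqref{volume}.

\smallskip

\emph{Regularity.}
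Apply \eqref{stability} to rotations $\widetilde\chi$ of $\chi$. This shows
that $\gamma_u$ belongs to the Sobolev space $W^{1,2}(\bT)$. Let
$\mathcal W=H_0^2\cap W^{1,2}$. The map
$(u,\eta)\mapsto P_+\nabla\Phi^\tau(u+\eta)$ is $C^1$ from
$\cc d\times\mathcal W$ to $\mathcal W$. At a minimizer, its derivative in the
second variable is
$$
\eta\mapsto P_+(Q\eta),\qquad Q(\tau)=(\Phi^\tau)''(\gamma_u(\tau)),
\qquad Q\in W^{1,2}.
$$
Let $Q_t=(1-t)aI+tQ$ and $f=P_+(Q_t\eta)$, where $0\le t\le1$ and
$\eta\in\mathcal W$. Since $Q_t\ge aI$, and the angular derivative $\eta'$
belongs to $H_0^2$, we have
$$
a\nmm\eta\le\nmm f,\qquad
a\nmm{\eta'}\le\nmm{f'}+\nmm{Q'}\,\nm\eta{L^\infty}.
$$
Since $\nm\eta{L^\infty}\le\ep\nmm{\eta'}+C_\ep\nmm\eta$, we get
$\nm\eta{\mathcal W}\lesssim\nm f{\mathcal W}$, uniformly in $t$. By the method
of continuity, the derivative is invertible on $\mathcal W$. The implicit
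function theorem now shows that $u\mapsto\gamma_u$ and $u\mapsto w_u$ are $C^1$
maps into $W^{1,2}\subseteq C(\bT)$. In particular $\Phi_\chi\in C^2$, and
$Q_*=\Phi_\chi''(u)$ satisfies $aI\le Q_*\le bI$, by \eqref{bregman2}.

\smallskip

\emph{The Jacobian.}
Let $\eta_h$ and $\vartheta_h$ be the derivatives of $\gamma_u$ and $w_u$ with
respect to $u$ in the direction $h$. Then $\vartheta_h=Q\eta_h$ on $\bT$,
$\eta_h(0)=h$ and $\vartheta_h(0)=Q_*h$. The function
$$
s=(\eta_h,\vartheta_k)-(\eta_k,\vartheta_h)
$$
is holomorphic in the disc and continuous up to the boundary. For every real
symmetric $Q$ we have $(h,Qk)-(k,Qh)=2i\im(h,Q^ck)$. Hence $s$ is purely
imaginary on $\bT$, and is therefore constant. This means that
$$
\im(\eta_h(\tau),Q(\tau)^c\eta_k(\tau))=\im(h,Q_*^ck),\qquad h,k\in\cc d.
$$
Taking $d$-th exterior powers of these two-forms, we find that the Jacobian of
$u\mapsto\gamma_u(\tau)$ equals
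$\det_{\mathbf C}Q_*^c/\det_{\mathbf C}Q(\tau)^c\ge(a/b)^d$.

\smallskip

\emph{Injectivity.}
Let $u\ne v$, and consider the holomorphic function
$q=(\gamma_u-\gamma_v,w_u-w_v)$. On $\bT$ we have
$\re q\ge a|\gamma_u-\gamma_v|^2$. Hence $\re q>0$ in the disc, and Harnack's
inequality gives $\re q(r\tau)\gtrsim1-r$.

Suppose that $\gamma_u(\tau)=\gamma_v(\tau)$ for some $\tau\in\bT$. Then also
$w_u(\tau)=w_v(\tau)$. If $f\in H^2\cap W^{1,2}$, then
$$
|f(\tau)-f(r\tau)|\le\nmm{f'}\Big(\sum_{n\ge1}\frac{(1-r^n)^2}{n^2}\Big)^{1/2}
\lesssim\nmm{f'}(1-r)^{1/2}.
$$
By density of polynomials, the left-hand side is in fact $o((1-r)^{1/2})$.
Applying this to $\gamma_u-\gamma_v$ and $\overline w_u-\overline w_v$, we get
$q(r\tau)=o(1-r)$. This is a contradiction.
\end{proof}

\subsection{Proof of the interpolation theorem}

We use the notation of \cite[Chapter 4]{BL} for the two complex methods.

\begin{proof}[Proof of Theorem \ref{interpthm}]
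The weight $\omega_\theta$ is tame by \eqref{bregman2}. We first prove
\begin{equation}\label{incl1}
(A^{p_0}_{\Phi_0},A^{p_1}_{\Phi_1})_{[\theta]}\subseteq A^p_{\Phi_\theta}
\end{equation}
for all $p_0,p_1\in[1,\infty]$. Map the strip conformally onto the disc, so
that $\theta$ goes to $0$ and the line with real part $j$ goes to $I_j$. Let
$\tau\mapsto F_\tau$ correspond to a function of norm one in Calder\'on's
class. By \eqref{local} we have $|F_\tau(z)|\le Ce^{C|z|^2}$, uniformly in
$\tau$.

Let $\chi=\chi_{I_1}$. The function $\log|F_\tau(\gamma_u(\tau))|$ is
subharmonic, and is bounded above by $C+C|\gamma_u(\tau)|^2$. Since the radial
maximal function of $\gamma_u$ belongs to $L^2$, Fatou's lemma gives
$$
\log|F_0(u)|\le\int_\bT\log|F_\tau(\gamma_u(\tau))|\,dm(\tau).
$$
Subtract $\Phi_\theta(u)=\cI(\gamma_u)$, and use Jensen's inequality on each
arc. We obtain $|F_0|e^{-\Phi_\theta}\le G_0^{1-\theta}G_1^\theta$, where
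$$
G_j(u)=\frac1{m(I_j)}\int_{I_j}\big(|F_\tau|e^{-\Phi_j}\big)(\gamma_u(\tau))
\,dm(\tau).
$$
By Minkowski's inequality and Lemma \ref{volumelemma},
$\nm{G_j}{L^{p_j}}\le(b/a)^{d/p_j}$. H\"older's inequality now gives
\eqref{incl1}, with norm at most $(b/a)^{d/p}$.

The inclusion \eqref{incl1} also holds for the upper method
$(\cdo,\cdo)^{[\theta]}$. In fact, an element $g'(\theta)$ of the upper space
is the pointwise limit of the values at $\zeta=\theta$ of
$$
-ine^{(\zeta-\theta)^2}\big(g(\zeta+i/n)-g(\zeta)\big).
$$
These functions are uniformly bounded in Calder\'on's class, so Fatou's lemma
applies.

For the opposite inclusion, let $\mathcal X_j$ be the closure of $\cE$ in
$A^{p_j}_{\Phi_j}$. Let $\ell$ be a functional of norm one on
$\mathcal X=(\mathcal X_0,\mathcal X_1)_{[\theta]}$. Since
$\mathcal X_0\cap\mathcal X_1$ is dense in both spaces, Calder\'on's duality
theorem \cite[Theorem 4.5.1]{BL} gives
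$\mathcal X'=(\mathcal X_0',\mathcal X_1')^{[\theta]}$.

By Theorem \ref{dualthm} and Remark \ref{remczero}, the conjugate linear map
\eqref{laplace} is continuous from $\mathcal X_j'$ to $A^{p_j'}_{\Phi_j^*}$.
Such maps interpolate, by reflection of the strip in the real axis. Hence the
first part of the proof and Lemma \ref{convlemma} (1) show that
$G(w)=\overline{\ell(e_w)}$ has norm $\lesssim1$ in
$A^{p'}_{(\Phi_\theta)^*}$.

Let $[\cdo,\cdo]$ be the form \eqref{pairing} for a smooth potential at bounded
distance from $\Phi_\theta$, as in Lemma \ref{smoothing}. For $F\in\cE$, Lemma
\ref{replemma} gives
$$
|\ell(F)|=|[F,G]|\lesssim\nm F{A^p_{\Phi_\theta}}.
$$
Thus $\nm F{\mathcal X}\lesssim\nm F{A^p_{\Phi_\theta}}$ on $\cE$. Since
$p<\infty$, $\cE$ is dense in $A^p_{\Phi_\theta}$. Therefore
$A^p_{\Phi_\theta}\subseteq\mathcal X\subseteq
(A^{p_0}_{\Phi_0},A^{p_1}_{\Phi_1})_{[\theta]}$, and the proof is complete.
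\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Some consequences}\label{seccons}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we show that each of the classical formulas characterizes
moderateness. Let
$$
\Pi_Ag(z)=\pi^{-d}\int g(w)e^{(z,w)-|w|^2}\,dV(w)
$$
be the Bargmann projection. For $\sB=L^p$, $1<p<\infty$, the equivalence of (1)
and (4) below also follows from work of Isralowitz \cite{Is}.

\begin{prop}\label{rigidity}
Let $\omega$ be tame, and let $\sB$ be a mixed norm space with finite
exponents. Then the following conditions are equivalent:
\begin{enumerate}
\item $\omega$ is moderate;
\item $\omega^*\asymp1/\omega$;
\item the $L^2$ form identifies the dual of $M(\omega,\sB)$ with
$M(1/\omega,\sB')$;
\item $\Pi_A$ is continuous on $\{g\,;\,ge^{-\Phi}\in\sB\}$;
\item $M(\omega,\sB)$ is invariant under time-frequency shifts.
\end{enumerate}
Furthermore, the interpolation space in Theorem \ref{interpthm} is given by the
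weight $\omega_0^{1-\theta}\omega_1^\theta$ if and only if $\omega_1/\omega_0$
is moderate.
\end{prop}

\begin{proof}
Since $\log\omega$ has bounded Hessian, (1) holds if and only if its gradient
$z-\kappa(z)$ is bounded. By \eqref{defect}, this is equivalent to (2). It is
classical that (1) implies (3)--(5), see \cite{FG}.

Condition (3) means that \eqref{laplace} is an isomorphism onto
$A_{|z|^2-\Phi}(\sB')$. Then \eqref{norms} and \eqref{local} give
$e^{\Phi^*(w)}\lesssim e^{|w|^2-\Phi(w)}$, and (2) follows.

Assume (4), and let $g=e_w\chi_{B_1(w)}$. The mean value property gives
$\Pi_Ag=c_de_w$, where $c_d>0$ only depends on $d$. By \eqref{bregman},
$$
e^{\Phi^*(w)}\lesssim\nm{ge^{-\Phi}}\sB\lesssim
e^{|w|^2-\Phi(w)+|w-\kappa(w)|}.
$$
By \eqref{defect}, $w-\kappa(w)$ is bounded, and (1) follows.

By \eqref{norms} and the closed graph theorem, two tame weights which define
the same space are equivalent. Hence (5) gives $\omega(\cdo+h)\asymp\omega$ for
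each $h$. Letting $h$ run through a real basis, we find that $\log\omega$ has
bounded gradient. The last assertion follows in the same way from Lemma
\ref{convlemma} (2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Pseudo-differential and Toeplitz operators}\label{secops}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we apply the results to operators. We consider linear maps $T$
from the span of the functions $\phi_X$ to $\mathcal H'_\flat$, such that
$K(z,w)=(\fV T\fV^{-1}e_w)(z)$ is entire in $(z,\overline w)$. On the Bargmann
side we denote the operator by the same letter.

This class contains all Weyl operators with symbols in
$\mathcal S'_{1/2}(\rr{2d})$. For these, $|(T\phi_Y,\phi_X)|$ is the modulus of
a Gaussian short-time Fourier transform of the symbol, up to a constant and a
linear change of variables (cf. \cite{Gr2}). The conditions below are therefore
modulation space conditions on the symbol. The following result shows that the
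correct symbol weight is $\omega_2(X)\omega_1^*(Y)$, rather than
$\omega_2(X)/\omega_1(Y)$.

\begin{thm}\label{kernelthm}
Let $\omega_1$ and $\omega_2$ be tame, and set
$$
k(X,Y)=(T\phi_Y,\phi_X)\,\omega_2(X)\,\omega_1^*(Y).
$$
Then the following is true:
\begin{enumerate}
\item $T$ extends to a continuous map from $M^1_{(\omega_1)}$ to
$M^\infty_{(\omega_2)}$ if and only if $k\in L^\infty$;
\item $T$ extends to a Hilbert-Schmidt operator from $M^2_{(\omega_1)}$ to
$M^2_{(\omega_2)}$ if and only if $k\in L^2$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $|k|=|K(z,w)|e^{-\Phi_2(z)-\Phi_1^*(w)}$. By \eqref{local} on
$\cc{2d}$, $k\in L^2$ implies $k\in L^\infty$. If $k$ is bounded, then Lemma
\ref{replemma} for $\Phi_1$ gives
\begin{equation}\label{opformula}
TF(z)=\big[F,\overline{K(z,\cdo)}\big],\qquad F\in\cE.
\end{equation}
In view of \eqref{fenchel}, this proves both sufficiency statements. The
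necessity in (1) follows from \eqref{norms}. In (2), the square of the
Hilbert-Schmidt norm is $\int\nmm{\delta_z\circ T}^2e^{-2\Phi_2(z)}\,dV(z)$. By
Theorem \ref{dualthm}, this is comparable to $\nm k{L^2}^2$.
\end{proof}

For tame $\omega$, let $\mathcal A(\omega)$ be the set of all $T$ such that
\begin{equation}\label{sjclass}
|(T\phi_{\kappa(u)},\phi_z)|\,\omega(z)\,\omega^*(\kappa(u))\le H(z-u)
\quad\text{for some }H\in L^1(\cc d).
\end{equation}
For $\omega=1$ this is the Sj\"ostrand algebra of operators with symbols in
$M^{\infty,1}$ (cf. \cite{Sj2,Gr2}). The algebra in \cite{To1} corresponds to
$|(T\phi_u,\phi_z)|\omega(z)/\omega(u)\le H(z-u)$, and contains the identity
only when $\omega$ is moderate.

We also consider the Toeplitz operator $\operatorname{Tp}(\sigma)$, which on
the Bargmann side is $F\mapsto\Pi_A(\sigma F)$. Lifting theorems for classes of
moderate weights can be found in \cite{GT,BG}.

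\begin{thm}\label{wienerthm}
Let $\omega$ be tame, and let $\sB$ be a mixed norm space. Then the following
is true:
\begin{enumerate}
\item every $T\in\mathcal A(\omega)$ extends to a continuous operator on
$M(\omega,\sB)$;
\item $\mathcal A(\omega)$ is an algebra of operators on $M^2_{(\omega)}$ which
contains the identity. If $T\in\mathcal A(\omega)$ is invertible on
$M^2_{(\omega)}$, then $T^{-1}\in\mathcal A(\omega)$;
\item if $\sigma$ is measurable and $\sigma\asymp\omega^2$, then
$\operatorname{Tp}(\sigma)$ is an isomorphism from $M(\omega,\sB)$ onto
$M(\omega^*,\sB_\kappa)$.
\end{enumerate}
\end{thm}

Let $\cN$ be the algebra of integral operators on $\cc d$ whose kernels are
dominated by $H(z-u)$ for some $H\in L^1$. They are continuous on every $\sB$.
We use Kurbatov's theorem \cite{Ku}: if $N\in\cN$ and $I+N$ is invertible on
$L^2$, then $(I+N)^{-1}\in I+\cN$.

\begin{proof}
Condition \eqref{sjclass} means that $|UTk_u(z)|\le H(z-u)$. By \eqref{local}
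we may replace $H$ by a multiple of $H*\chi_{B_1(0)}$, which is bounded and has
integrable local suprema. Then \eqref{opformula} defines an entire function for
every $F\in A^\infty_\Phi$, and $|UTF|\lesssim H*|UF|$. This proves (1), and
shows that $\mathcal A(\omega)$ is an algebra. It contains the identity by
\eqref{kest}.

By \eqref{retract} and \eqref{kest}, $P=US$ is a projection in $\cN$. If
$T\in\mathcal A(\omega)$, then $UTS$ has kernel $\pi^{-d}UTk_u(z)J(u)$, and so
belongs to $\cN$. If $T$ is invertible on $A^2_\Phi$, then $UTS+I-P$ is
invertible on $L^2$, with inverse $UT^{-1}S+I-P$. By Kurbatov's theorem, this
inverse equals $I+N$ for some $N\in\cN$. Hence $UT^{-1}k_u=Uk_u+NUk_u$, and
\eqref{kest} gives (2).

(3) The formal adjoint of $P$ is $P^*=U_*L\in\cN$. By \eqref{retract}, the
ranges of the projections $P$ and $P^*$ in $\sB$ are $UA_\Phi(\sB)$ and
$U_*A_{\Phi^*}(\sB_\kappa)$. Let $\mu=\pi^{-d}\sigma/\omega^2\asymp1$. Then
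$\operatorname{Tp}(\sigma)=L\mu U$. The operator
$$
R=P^*\mu P+(I-P^*)(I-P)
$$
belongs to $I+\cN$, and $(Rg,g)_{L^2}\gtrsim\nm g{L^2}^2$. By Kurbatov's
theorem, $R$ is invertible on $\sB$. Since $RP=P^*R$, it maps the range of $P$
onto the range of $P^*$. Finally $RU=U_*\operatorname{Tp}(\sigma)$, and the
result follows.
\end{proof}

\end{document}
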